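\documentclass[journal,onecolumn,draftcls]{IEEEtran}

\usepackage[reqno]{amsmath}
\usepackage{amssymb}
\usepackage{cite}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{defn}{Definition}
\newtheorem{rem}{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\cv}{{\bf c}}
\newcommand{\uv}{{\bf u}}
\newcommand{\Cm}{{\bf C}}
\newcommand{\Qm}{{\bf Q}}
\newcommand{\Um}{{\bf U}}
\newcommand{\Xm}{{\bf X}}
\newcommand{\Ym}{{\bf Y}}
\newcommand{\Zm}{{\bf Z}}
\newcommand{\Bc}{{\cal B}}
\newcommand{\Cc}{{\cal C}}
\newcommand{\Pc}{{\cal P}}
\newcommand{\Rc}{{\cal R}}
\newcommand{\Sc}{{\cal S}}
\newcommand{\ib}{\bar{\imath}}

\begin{document}

\title{The Two-Way Wiretap Channel:\\ A Short Proof of the Achievable Region}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
El Gamal, Koyluoglu, Youssef, and El Gamal established an achievable secrecy rate region for the discrete memoryless two-way wiretap channel by combining superposition coding, cooperative binning, and key exchange. We give a short, self-contained proof of their theorem that uses no wiretap code. The two users communicate with ordinary superposition codes, hash the indices exchanged in one block into a single key, and spend that key as a one-time pad in the next block. Because ciphertexts are uniform, the blocks are exactly i.i.d., even in the presence of decoding errors, and the secrecy of the whole transmission follows from one application of the chain rule. The proof needs no splitting of the messages, no multiple-access analysis at the eavesdropper, and no elimination of auxiliary rates. It also yields strong secrecy and a description of the region by three inequalities.
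\end{abstract}

\section{Introduction}

Shannon~\cite{Shannon49} showed that a uniform shared key hides a message of the same length perfectly. Wyner~\cite{Wyner} and Csisz\'ar and K\"orner~\cite{CK} showed that a noisy channel can take the place of the key, provided that the code is randomized at a rate matched to the eavesdropper's channel. Tekin and Yener~\cite{TY} brought this method to the two-way channel, where the signal of each legitimate user also masks that of the other. El Gamal, Koyluoglu, Youssef, and El Gamal~\cite{EKYE} then let each user send a key that the other spends in the following block. Their main result~\cite[Theorem~1]{EKYE} is an achievable region for the general discrete memoryless two-way wiretap channel. In its proof, every codeword carries five indices, the randomization rates are placed on the dominant face of the eavesdropper's multiple-access region, and the equivocation is computed by letting the eavesdropper decode the randomization.

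This work proves the same theorem from two observations. First, at the end of a block, Alice and Bob both know \emph{both} transmitted indices. They can therefore hash the pair into one key and divide its bits as they please. Only Eve's total uncertainty about the pair matters, so a single inequality replaces the multiple-access conditions and the exchange of keys. Second, a uniform message added to \emph{any} pad is uniform and independent of the past. The transmitted blocks are therefore i.i.d., whether or not the pads are secret or even correctly computed. The ciphertext itself can then serve as raw material for the next key, and the leakage over many blocks is bounded in three lines. Apart from the elementary properties of entropy, we use only the inequalities of Markov, Jensen, Fano, and Hoeffding.

The closest later proofs are those of Pierrot and Bloch~\cite{PB} and Chen and Hayashi~\cite{CH24}. They obtain strong secrecy for the sub-region without superposition. Both replace decoding at Eve by multiple-access resolvability (see also~\cite{HC23}), and both retain the rate splitting and key exchange of~\cite{EKYE}. The passage from one block to many needs care in such schemes, since a key may have leaked in part and may have been decoded wrongly. Hayashi and Chen~\cite{HC26} treat these two effects, for one-sided secrecy, through a multiround leakage theorem and a coupling of an ideal system with the implemented one. The argument below covers the full region of~\cite{EKYE}, superposition included, and needs none of these steps.

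The individual ingredients are known. Extracting a key from one block to encrypt the next appears in the work of Ahlswede and Cai~\cite{AC} on feedback. For one-way fading channels, Amariucai and Wei~\cite{AW} extract the key by binning the transmitted codeword after the fact, and Gungor \emph{et al.}~\cite{Gungor} extract it by universal hashing. These two schemes are the nearest to ours in spirit, although in~\cite{AW} the ciphertext and the key must occupy disjoint parts of the codeword index. Our hashing bound is the Jensen argument for privacy amplification~\cite{BBCM,Hayashi11}, combined with a standard information-spectrum change of measure~\cite{Han}. The codebooks are Cover's superposition codes~\cite{Cover}, and their error analysis follows Shannon~\cite{Shannon57}. What we add is the joint hash of the two users' indices and the resulting reduction of the theorem to one block of an ordinary channel code.

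Section~\ref{sec:full} gives the model, states the results, and illustrates the scheme on the modulo-$2$ channel. Section~\ref{sec:conclusion} concludes. The coding argument is contained entirely in Appendix~\ref{prf:main}. Appendix~\ref{prf:equal} proves a supplementary fact that the main theorem does not use.

\section{Full-Duplex Channels}\label{sec:full}

The channel $P(y_1,y_2,z|x_1,x_2)$ is memoryless and has finite alphabets. User $i\in\{1,2\}$ transmits $X_i$ and receives $Y_i$, while Eve receives $Z$. We write $\ib=3-i$ and $[x]^+=\max(x,0)$, and logarithms are binary. The messages $W_1$ and $W_2$ are independent and uniform on sets of sizes $M_1$ and $M_2$. As in the scheme of~\cite{EKYE}, a user's channel inputs and final estimate may depend on its message, its private randomness, and the outputs it has received so far. The code is public, and the users initially share no secret. For a code of length $N$, let $P_{e,i}$ be the probability that user $\ib$ decodes $W_i$ incorrectly.

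\begin{defn}\label{def:ach}
A pair $(R_1,R_2)$ of non-negative rates is \emph{achievable} if, for every $\epsilon>0$ and all sufficiently large $N$, some code of length $N$ satisfies
\begin{equation*}
\frac1N\log M_i\geq R_i-\epsilon,\quad P_{e,i}\leq\epsilon\quad(i=1,2),\qquad
\frac1N I(W_1,W_2;Z^N)\leq\epsilon .
\end{equation*}
It is \emph{strongly achievable} if the last condition can be replaced by $I(W_1,W_2;Z^N)\leq\epsilon$.
\end{defn}

Both sets of pairs are closed by definition, and the first is denoted by $\Cc^F$. Let $\Pc$ be the set of distributions on finite alphabets of the form
\begin{equation}\label{eq:factor}
P(q)\prod_{i=1}^2P(u_i|q)P(c_i|u_i)P(x_i|c_i).
\end{equation}
For $p\in\Pc$, followed by the channel, put
\begin{equation*}
A_i\triangleq I(U_i,C_i;Y_{\ib}|X_{\ib},Q),\qquad
a_i\triangleq I(C_i;Y_{\ib}|X_{\ib},U_i,Q),\qquad
e\triangleq I(C_1,C_2;Z|U_1,U_2,Q).
\end{equation*}
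In this notation, the theorem to be proved reads as follows.

\begin{thm}[{\cite[Theorem~1]{EKYE}}]\label{thm:source}
For $p\in\Pc$, let $\Rc(p)$ be the set of pairs $(R_1,R_2)$ with $R_i=R_i^u+R_i^s+R_i^o$, where the non-negative numbers $R_i^u,R_i^s,R_i^k,R_i^o,R_i^x$ satisfy, for $i=1,2$,
\begin{align}
R_i^s+R_i^k+R_i^o+R_i^x&\leq a_i,\label{eq:r1}\\
R_i^u+R_i^s+R_i^k+R_i^o+R_i^x&\leq A_i,\label{eq:r2}\\
R_i^o+R_i^x&\leq I(C_i;Z|U_1,U_2,C_{\ib},Q),\label{eq:r3}\\
R_1^o+R_1^x+R_2^o+R_2^x&=e,\label{eq:r4}\\
R_i^u+R_i^o&\leq R_{\ib}^k.\label{eq:r5}
\end{align}
Then the closure $\Rc$ of $\bigcup_{p\in\Pc}\Rc(p)$ is contained in $\Cc^F$.
\end{thm}

We derive it from a statement in which the ten auxiliary rates do not appear.

\begin{thm}\label{thm:main}
For $p\in\Pc$, let $\Sc(p)$ be the set of non-negative pairs satisfying
\begin{equation}\label{eq:pentagon}
R_1\leq A_1,\qquad R_2\leq A_2,\qquad R_1+R_2\leq a_1+a_2-e .
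\end{equation}
Every pair in $\Sc(p)$ is strongly achievable.
\end{thm}
\begin{IEEEproof}
See Appendix~\ref{prf:main}.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:source}]
Let $(R_1,R_2)\in\Rc(p)$. By~\eqref{eq:r2}, $R_i\leq A_i$. Moreover,
\begin{equation*}
R_1+R_2\leq R_1^s+R_2^k+R_2^s+R_1^k\leq a_1+a_2-e,
\end{equation*}
where the first step uses~\eqref{eq:r5} and the second uses~\eqref{eq:r1} and~\eqref{eq:r4}. Hence $\Rc(p)\subseteq\Sc(p)\subseteq\Cc^F$, and $\Cc^F$ is closed.
\end{IEEEproof}

Each inequality in~\eqref{eq:pentagon} has a direct meaning. The code of user $i$ carries about $nA_i$ bits in a block of length $n$, of which about $na_i$ select the satellite codeword within its cloud. The first two inequalities say that the ciphertexts fit into these codes. Even if Eve is told both clouds, she learns only about $ne$ bits on the pair of satellites, which leaves about $n(a_1+a_2-e)$ bits to be hashed into a key. The third inequality says that this key covers the two messages of the next block.

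\begin{rem}
The scheme fills the part of each index not occupied by ciphertext with uniform dummy bits, which the other user decodes. These bits may instead carry independent uniform open messages of rate $A_i-R_i$, with no change in the proof. This recovers the extension in~\cite[Remark~1]{EKYE}.
\end{rem}

After the union over $p$ is taken, the three inequalities describe exactly the region of Theorem~\ref{thm:source}.

\begin{prop}\label{prop:equal}
$\bigcup_{p\in\Pc}\Sc(p)=\bigcup_{p\in\Pc}\Rc(p)$.
\end{prop}
\begin{IEEEproof}
See Appendix~\ref{prf:equal}.
\end{IEEEproof}

Taking $(U_i,C_i)$ with $U_i=Q$ in~\eqref{eq:pentagon} gives the sub-region of~\cite[Theorem~2]{EKYE}, which therefore needs no separate coding argument.

\subsection{The Modulo-Two Channel}

The scheme is easiest to see on the noiseless binary channel $Y_1=Y_2=Z=X_1\oplus X_2$. With $Q,U_1,U_2$ constant and $C_i=X_i$ uniform, we have $A_i=a_i=e=1$, so~\eqref{eq:pentagon} becomes $R_1+R_2\leq1$. If both users send $n$ uniform bits, then Alice's string $\Xm_1$ becomes known to Bob and is independent of $\Zm$. It can serve as the key without further hashing. In the next block, Alice encrypts $k_1$ message bits with the first $k_1$ bits of this key, Bob encrypts $n-k_1$ message bits with the rest, and each completes a string of length $n$ with dummy bits. The new strings are again uniform and independent, so the step can be repeated, and the leakage is exactly zero. For $k_1=n$, Alice's encoder in block $b$ is simply $\Xm_1^b=W_1^b\oplus\Xm_1^{b-1}$. Each bit she sends is at once ciphertext for the present block and key for the next.

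\section{Conclusion}\label{sec:conclusion}

The achievable region of~\cite{EKYE} can be reached, with strong secrecy, by two ordinary superposition codes and one hash function. Hashing the two users' indices together reduces the secrecy requirement to a single sum-rate condition. The uniformity of the ciphertexts reduces the analysis of the adaptive scheme to that of a single block.

\appendices

\section{Proof of Theorem~\ref{thm:main}}\label{prf:main}

Fix $p\in\Pc$, $(R_1,R_2)\in\Sc(p)$, $\delta>0$, and an integer $B\geq1$. We use blocks $b=0,1,\dots,B$, each of length $n$. Bold letters denote sequences of length $n$. A quantity is called \emph{negligible} if it is at most $2^{-\gamma n}$ for some $\gamma>0$ and all large $n$. The cloud index, satellite index, and message of user $i$ in one block have, respectively,
\begin{equation*}
j_i=\big\lfloor n[A_i-a_i-2\delta]^+\big\rfloor,\qquad
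s_i=\big\lfloor n[a_i-2\delta]^+\big\rfloor,\qquad
k_i=\big\lfloor n[R_i-7\delta]^+\big\rfloor
\end{equation*}
bits. Put $s=s_1+s_2$ and $k=k_1+k_2$. If $k=0$, there is nothing to send, so assume $k>0$, which gives $k\leq n(R_1+R_2-7\delta)$. For $n\geq2/\delta$ we also have $j_i+s_i\geq n(A_i-5\delta)$ and $s\geq n(a_1+a_2-5\delta)$. Thus~\eqref{eq:pentagon} yields
\begin{equation}\label{eq:lengths}
k_i\leq j_i+s_i,\qquad k\leq s-n(e+2\delta).
\end{equation}

Let $p(y_2|c_1,x_2)=\sum_{x_1}P(x_1|c_1)P(y_2|x_1,x_2)$. Averaging this over $P(c_1|u_1)$ gives $p(y_2|u_1,x_2)$, and averaging further over $P(u_1|q)$ gives $p(y_2|q,x_2)$. Define $p(z|c_1,c_2)$ and $p(z|u_1,u_2)$ in the same way. On sequences, all these kernels are extended as products. By~\eqref{eq:factor},
\begin{equation}\label{eq:ratios}
a_1=\E\log\frac{p(Y_2|C_1,X_2)}{p(Y_2|U_1,X_2)},\qquad
A_1=\E\log\frac{p(Y_2|C_1,X_2)}{p(Y_2|Q,X_2)},\qquad
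e=\E\log\frac{p(Z|C_1,C_2)}{p(Z|U_1,U_2)},
\end{equation}
and $a_2,A_2$ are given by the symmetric expressions.

{\bf Codebook Generation:}
Draw $\Qm$ i.i.d.\ from $P(q)$. For each user $i$, draw $2^{j_i}$ cloud centers $\uv_i(\cdot)$ independently by passing $\Qm$ through $P(u_i|q)$. For each center, draw $2^{s_i}$ satellites $\cv_i(\cdot,\cdot)$ independently by passing it through $P(c_i|u_i)$. Let $\Bc$ denote the collection of all these sequences, including $\Qm$. Independently, draw $h$ uniformly from all maps $\{0,1\}^s\to\{0,1\}^k$, and write $h=(h_1,h_2)$, where $h_i$ has $k_i$ output bits. The same public pair $(\Bc,h)$ is used in every block.

{\bf Encoding:}
In each block, user $i$ forms an index $T_i=(J_i,S_i)\in\{0,1\}^{j_i+s_i}$ and transmits the output $\Xm_i$ of the memoryless prefix channel $P(x_i|c_i)$ with input $\Cm_i=\cv_i(J_i,S_i)$. We write $\Um_i=\uv_i(J_i)$. At the end of the block, each user holds an estimate of the other's index. Users $1$ and $2$ then compute, respectively, the pads
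\begin{equation*}
K_1=h_1(S_1,\hat S_2),\qquad K_2=h_2(\hat S_1,S_2),
\end{equation*}
and we put $K=(K_1,K_2)$. Superscripts will indicate the block. In block $0$, each user picks its index uniformly. In block $b\geq1$, user $i$ sends the $b$-th piece $W_i^b\in\{0,1\}^{k_i}$ of its message by setting
\begin{equation}\label{eq:encode}
T_i^b=\big(W_i^b\oplus K_i^{b-1},\,D_i^b\big),
\end{equation}
where $D_i^b$ consists of $j_i+s_i-k_i$ fresh uniform bits. This is possible by~\eqref{eq:lengths}.

{\bf Decoding:}
In each block, user $2$ takes $\hat T_1=(\hat J_1,\hat S_1)$ to be the first index $t$ that maximizes the likelihood $p(\Ym_2|\cv_1(t),\Xm_2)$. It estimates $W_1^b$ by adding $h_1(\hat S_1^{b-1},S_2^{b-1})$ to the first $k_1$ bits of $\hat T_1^b$. User $1$ proceeds symmetrically. If all indices are decoded correctly, then so are both messages.

{\bf Reduction to One Block:}
Fix $(\Bc,h)$. Let $\Omega^b$ consist of the two indices and all channel inputs and outputs of block $b$, so that $K^b$ is a function of $\Omega^b$. The bits $W_i^b,D_i^b$ $(i=1,2)$ are jointly uniform and independent of the earlier blocks. By~\eqref{eq:encode}, the same is true of $(T_1^b,T_2^b)$, whatever the values of the pads. Since the channel is memoryless, \emph{the blocks $\Omega^0,\dots,\Omega^B$ are i.i.d.} For one such block, define the non-negative numbers
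\begin{equation*}
\lambda\triangleq\Pr\{(\hat T_1,\hat T_2)\neq(T_1,T_2)\},\qquad \Delta\triangleq k-H(K|\Zm).
\end{equation*}
Write $W^b=(W_1^b,W_2^b)$, and let $b{:}b'$ denote a range of blocks. By~\eqref{eq:encode}, $W^{b+1:B}$ is a function of $\Omega^{b:B}$. Also, given $\Omega^b$, the variables $W^b$ and $K^{b-1}$ determine each other. Hence
\begin{align*}
H(W^{1:B}|\Zm^{0:B})&=\sum_{b=1}^BH(W^b|W^{b+1:B},\Zm^{0:B})\\
&\geq\sum_{b=1}^BH(W^b|\Omega^{b:B},\Zm^{0:b-1})=\sum_{b=1}^BH(K^{b-1}|\Omega^{b:B},\Zm^{0:b-1})\\
&=\sum_{b=1}^BH(K^{b-1}|\Zm^{b-1})=B(k-\Delta),
\end{align*}
where the last line uses the independence of the blocks. Since $H(W^{1:B})=Bk$, this and the union bound give
\begin{equation}\label{eq:reduction}
I(W^{1:B};\Zm^{0:B})\leq B\Delta,\qquad P_{e,i}\leq(B+1)\lambda .
\end{equation}

It remains to show that $\E\lambda$ and $\E\Delta$, averaged over $(\Bc,h)$, are negligible. We therefore consider a single block in which $\Bc$, $h$, $T_1$, and $T_2$ are random and independent, with uniform indices. The sequences actually used,
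\begin{equation}\label{eq:used}
(\Qm,\Um_1,\Um_2,\Cm_1,\Cm_2,\Xm_1,\Xm_2,\Ym_1,\Ym_2,\Zm),
\end{equation}
are then i.i.d.\ over time, with the law given by $p$ and the channel. Let $G$ be the event that each of the five log-ratios defining $a_1,a_2,A_1,A_2,e$ in~\eqref{eq:ratios}, evaluated on these sequences, lies within $n\delta$ of its mean. Hoeffding's inequality~\cite{Hoeffding} states that a sum of $n$ i.i.d.\ variables with values in an interval of length $\ell$ deviates from its mean by more than $n\delta$ with probability at most $2\exp(-2n\delta^2/\ell^2)$. Each single-letter log-ratio almost surely takes one of finitely many real values, so $\Pr(G^c)$ is negligible.

{\bf Probability of Error Analysis:}
Condition on the two indices and on a value of~\eqref{eq:used} in $G$. A wrong codeword of user $1$ in the transmitted cloud is a fresh draw given $\Um_1$, so its expected likelihood is $p(\Ym_2|\Um_1,\Xm_2)$. A codeword in another cloud is a fresh draw given $\Qm$, so its expected likelihood is $p(\Ym_2|\Qm,\Xm_2)$. By Markov's inequality and the definition of $G$, such a codeword reaches the likelihood $p(\Ym_2|\Cm_1,\Xm_2)$ of the true one with probability at most $2^{-n(a_1-\delta)}$ in the first case and $2^{-n(A_1-\delta)}$ in the second. The numbers of codewords of the two kinds are
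\begin{equation*}
2^{s_1}-1\leq2^{n(a_1-2\delta)},\qquad (2^{j_1}-1)2^{s_1}\leq2^{n(A_1-2\delta)}.
\end{equation*}
(The left sides vanish when $s_1=0$ and $j_1=0$, respectively.) The same holds for user $2$. The union bound gives $\E\lambda\leq\Pr(G^c)+4\cdot2^{-n\delta}$, which is negligible.

{\bf Equivocation Computation:}
Put $S=(S_1,S_2)$ and $J=(J_1,J_2)$. Give Eve the enlarged view $V=(\Zm,J,\Bc)$, and let $\pi=P(S|V)$ be the posterior probability that she assigns to the true $S$. Since $h$ is independent of $(S,V)$, the posterior probability of the true value of $K^*\triangleq h(S)$ is
\begin{equation*}
P(K^*|V,h)=\sum_{\sigma\in\{0,1\}^s}P(\sigma|V)\,{\bf 1}\{h(\sigma)=h(S)\}.
\end{equation*}
For fixed $(S,V)$, the average of this sum over $h$ is at most $\pi+2^{-k}$. By Jensen's inequality,
\begin{equation}\label{eq:hash}
k-H(K^*|V,h)=\E\log\big(2^kP(K^*|V,h)\big)\leq\E\log(1+2^k\pi).
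\end{equation}
As $S$ is uniform and independent of $(J,\Bc)$, Bayes' rule gives
\begin{equation*}
\pi=2^{-s}\,\frac{p(\Zm|\Cm_1,\Cm_2)}{p(\Zm|\Um_1,\Um_2)}\,\Lambda,
\qquad\text{where}\quad
\Lambda\triangleq\frac{p(\Zm|\Um_1,\Um_2)}{P(\Zm|J,\Bc)}.
\end{equation*}
Given $(J,\Bc)$, the denominator of $\Lambda$ is the true law of $\Zm$, and the numerator is a fixed probability distribution evaluated at $\Zm$. Hence $\E\Lambda\leq1$. On $G$ we have $2^k\pi\leq2^{k-s+n(e+\delta)}\Lambda\leq2^{-n\delta}\Lambda$ by~\eqref{eq:lengths}, and off $G$ we use $\pi\leq1$. A second use of Jensen's inequality turns~\eqref{eq:hash} into
\begin{equation}\label{eq:key}
k-H(K^*|V,h)\leq(k+1)\Pr(G^c)+\log(1+2^{-n\delta}).
\end{equation}
The pad $K$ actually used differs from $K^*$ with a probability $\eta\leq\E\lambda$. Therefore
\begin{equation*}
\E\Delta=k-H(K|\Zm,\Bc,h)\leq k-H(K|V,h)\leq k-H(K^*|V,h)+H(K^*|K).
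\end{equation*}
By Fano's inequality, $H(K^*|K)\leq H_2(\eta)+k\eta$, where $H_2$ is the binary entropy function. Since $k=O(n)$, this bound and~\eqref{eq:key} show that $\E\Delta$ is negligible.

{\bf Code Selection:}
For each $n$, fix $(\Bc,h)$ for which $\lambda+\Delta$ is at most its mean. By~\eqref{eq:reduction}, the resulting code has negligible error probabilities and negligible leakage. For an arbitrary total length $N$, take $n=\lfloor N/(B+1)\rfloor$ and send fixed symbols in the remaining channel uses. The rate $Bk_i/N$ of user $i$ tends to $\frac{B}{B+1}[R_i-7\delta]^+$, which is arbitrarily close to $R_i$ when $\delta$ is small and $B$ is large. This proves the theorem.\hfill$\blacksquare$

\begin{rem}
The finiteness of the auxiliary alphabets was needed only for Hoeffding's inequality. For countable auxiliary alphabets, the log-ratios in~\eqref{eq:ratios} are still integrable, because the channel outputs are finite. The weak law of large numbers then gives $\Pr(G^c)\to0$, and the same bounds give $\E(\lambda+\Delta/n)\to0$. So Theorem~\ref{thm:source} holds in that case as well.
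\end{rem}

\section{Proof of Proposition~\ref{prop:equal}}\label{prf:equal}

We have already seen that $\Rc(p)\subseteq\Sc(p)$. Conversely, let $(R_1,R_2)\in\Sc(p)$, so that $e\leq a_1+a_2$. Put $f_i=I(C_i;Z|U_1,U_2,Q)$. By the chain rule, the right side of~\eqref{eq:r3} equals $e-f_{\ib}$. Since $C_1$ and $C_2$ are independent given $(U_1,U_2,Q)$, we have $f_1+f_2\leq e$.

We may assume that $f_i\leq a_i$ for both $i$. Indeed, suppose that $a_1<f_1$, the other case being symmetric, and replace $U_1$ by $(U_1,C_1)$. The new distribution lies in $\Pc$ and has the same $A_1,A_2,a_2$. Its other quantities are $a_1'=f_1'=0$ and $e'=f_2'=e-f_1$. Its sum-rate bound is $a_2-f_2'=a_2-e+f_1>a_1+a_2-e\geq0$. Thus the pair still satisfies~\eqref{eq:pentagon}, and now $f_1'\leq a_1'$ and $f_2'\leq a_2$.

Since $f_1+f_2\leq e\leq a_1+a_2$, we can choose $r_i\in[f_i,a_i]$ with $r_1+r_2=e$. Put $g_i=a_i-r_i$, so that $R_1+R_2\leq g_1+g_2$, and set
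\begin{gather*}
R_i^s=\min(R_i,g_i),\qquad R_i^o=\min(R_i,a_i)-R_i^s,\qquad R_i^u=[R_i-a_i]^+,\\
R_i^k=g_i-R_i^s,\qquad R_i^x=r_i-R_i^o.
\end{gather*}
These numbers are non-negative, and $R_i^u+R_i^s+R_i^o=R_i$. The left sides of~\eqref{eq:r1}--\eqref{eq:r4} equal $a_i$, $\max(R_i,a_i)$, $r_i$, and $e$, respectively. These four conditions therefore hold, because $\max(R_i,a_i)\leq A_i$ and $r_i=e-r_{\ib}\leq e-f_{\ib}$. Finally,
\begin{equation*}
R_i^u+R_i^o=[R_i-g_i]^+\leq[g_{\ib}-R_{\ib}]^+=R_{\ib}^k,
\end{equation*}
which is~\eqref{eq:r5}.\hfill$\blacksquare$

\end{document}
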